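\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\db}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}

\begin{document}
\title{Modified Double Poisson Brackets via Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of S.~Arthamonov's theorem that a modified double Poisson bracket makes the invariant functions on a representation scheme into a Poisson algebra acting on all functions. One lemma on vector fields replaces the computations with products and inverses, and it applies equally to representation algebras. We also show that the statement about arbitrary rational invariants needs a hypothesis, and we prove it in the generically irreducible case without invariant theory.
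\end{abstract}
\maketitle

\section{Introduction}

Noncommutative symplectic geometry, in the form given to it by M.~Kontsevich \cite{Kon}, looks for structures on an associative algebra $\A$ which become classical ones on the schemes\footnote{We work over $\C$. The algebra $\A$ is unital and finitely generated.}
\[
\V=\mathrm{Rep}_N(\A)=\mathrm{Hom}(\A,\Mat_N(\C)).
\]
The double Poisson brackets of M.~Van~den~Bergh \cite{VdB} produce Poisson brackets on $\V$ itself. The weaker $H_0$-Poisson structures of W.~Crawley-Boevey \cite{CB} produce them on the quotient of $\V$ by $GL_N(\C)$.

S.~Arthamonov \cite{Art} introduced an intermediate notion, the modified double Poisson bracket, of which many examples are now known \cite{GG,Fai,SH}. It induces a biderivation on $\V$ which need not be skew-symmetric. The main result of that paper\footnote{Lemma 11, Proposition 12 and Corollary 14. All references are to the arXiv text.} says that this biderivation restricts to a Poisson bracket on invariants, and that
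\begin{equation}\label{eq:Jacobi}
\{f,\{g,h\}\}-\{g,\{f,h\}\}=\{\{f,g\},h\}
\end{equation}
for invariant $f,g$ and \emph{arbitrary} $h$. The first assertion also follows from \cite{CB}, while the second does not.

Both \cite{CB} and \cite{Art} prove the Jacobi identity by expanding it on a product and cancelling the extra terms. In \cite{Art} there are further steps for the defining relations, for localization and for inverses, and the bracket is built a second time for representation algebras. These are the closest arguments known to us; the recent accounts \cite{Fai,SH} quote the result from them.

In this note we avoid these computations. Section \ref{sec:moduli} constructs the bracket, on any localization, from the universal property of $\V$. As a function of $g$, the defect of \eqref{eq:Jacobi} is a vector field, simply because a commutator of vector fields is a vector field. Skew-symmetry, closure under the bracket and \eqref{eq:Jacobi} then become three instances of Lemma \ref{lem:swap}, whose proof takes two sentences. No result of \cite{Art} or \cite{CB} is assumed.

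Section \ref{sec:rational} deals with a necessary correction. The result is stated in \cite{Art} for all invariant rational functions, but the argument there reaches only fractions of polynomial invariants. We show that the wider statement is false for the Kronecker algebra. We prove the result for polynomial invariants and their fractions with no restriction on $\A$. We prove it for all rational invariants when $\V$ is reduced and irreducible representations are dense. This case includes the brackets of \cite[Sec.~4]{Art}, and it needs no invariant theory.

Finally, Section \ref{sec:coalgebras} shows that the version of the theorem for V.~Turaev's representation algebras \cite{Tur} is covered by the same proof.

\section{Modified double Poisson bracket}

We write elements of $\A\otimes\A$ as $x'\otimes x''$, with summation understood.

\begin{definition}\cite{Art}
A bilinear map $\db{\,,}:\A\times\A\to\A\otimes\A$ is a \textbf{modified double Poisson bracket} if, with $\{a,b\}:=\db{a,b}'\db{a,b}''$, all $a,b,c\in\A$ satisfy
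\begin{subequations}
\begin{align}
&\db{a,bc}=(b\otimes1)\db{a,c}+\db{a,b}(1\otimes c),\label{eq:L1}\\
&\db{ab,c}=(1\otimes a)\db{b,c}+\db{a,c}(b\otimes1),\label{eq:L2}\\
&\{a,\{b,c\}\}-\{b,\{a,c\}\}=\{\{a,b\},c\},\label{eq:Loday}\\
&\{a,b\}+\{b,a\}\in[\A,\A].\label{eq:skew}
\end{align}
\end{subequations}
\end{definition}

Such a bracket is fixed from now on.

\section{Poisson brackets on the moduli space of representations}
\label{sec:moduli}

\subsection{Representation scheme}

The ring $\C[\V]$ is generated by the entries $a_{ij}$ of the universal representation $\varphi:\A\to\Mat_N(\C[\V])$. Every representation of $\A$ over a commutative algebra $K$ comes from $\varphi$ through a unique homomorphism $\C[\V]\to K$. The scheme $\V$ may be singular, reducible or non-reduced.

Let $S$ be any localization of $\C[\V]$. This includes $\C[\V]$ itself and the sections of the sheaf $\C_\V$ of rational functions over a distinguished open set. A \textbf{vector field} is an element of $\Der S$, the $S$-module of derivations $S\to S$. Derivations act on matrices entrywise. The following lemma is standard.

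\begin{lemma}\label{lem:lift}
Let $W$ be an $S$-module, and let $\delta:\A\to\Mat_N(W)$ be a linear map with $\delta(ab)=\varphi(a)\delta(b)+\delta(a)\varphi(b)$. There is a unique derivation $D:S\to W$ such that $D\varphi(a)=\delta(a)$ for all $a$.
\end{lemma}

\begin{proof}
Make $S\oplus W$ an algebra with $W^2=0$. Then $\varphi+\delta$ is a representation over $S\oplus W$, so it comes from a homomorphism $\C[\V]\to S\oplus W$. An element of $S\oplus W$ is invertible when its first component is, so this homomorphism extends to $S$. The extension has the form $\mathrm{id}+D$, where $D$ is the required derivation. It is unique because a derivation of $S$ is determined by its values on the $a_{ij}$.
\end{proof}

\subsection{Moduli space of representations}

Put $\varphi_0(a)=\tr\varphi(a)$, and let $\mathcal H=\varphi_0(\A)\subset S$ be the space of \textbf{traces}.

\begin{definition}
A vector field is \textbf{vertical} if it kills all traces. An element of $S$ is \textbf{basic} if every vertical field kills it. The basic elements form a subalgebra $\B=\B(S)$.
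\end{definition}

Clearly $\B$ contains $\mathcal H$, and it contains the inverse of each of its elements that is invertible in $S$. The next lemma is the only device we need to pass from $\mathcal H$ to $\B$.

\begin{lemma}\label{lem:swap}
Let $\Phi:\B\times\B\to S$ be symmetric or skew-symmetric, and let each $\Phi(f,\cdot\,)$ be the restriction of a vector field. If $\Phi$ vanishes on pairs of traces, then $\Phi=0$.
\end{lemma}

\begin{proof}
For a trace $t$ the field $\Phi(t,\cdot\,)$ is vertical, so $\Phi(f,t)=\pm\Phi(t,f)=0$ for all $f\in\B$. Hence the field $\Phi(f,\cdot\,)$ is vertical too, and it kills $\B$.
\end{proof}

For $m\in\Mat_N(S)$, Lemma \ref{lem:lift} gives a vertical field $\xi_m$ with $\xi_m\varphi(a)=[m,\varphi(a)]$, and $\xi_m$ is $S$-linear in $m$. Constant matrices $m$ give the infinitesimal action of $GL_N(\C)$. This group is connected, so the invariant functions, polynomial or rational, are those killed by all $\xi_m$. We denote this common kernel by $S^{inv}$. Thus $\B(S)\subset S^{inv}$.

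For $S=\C[\V]$ the opposite inclusion follows from a classical theorem. We recall its usual proof.

\begin{lemma}\cite{Pro}\label{lem:Procesi}
Traces generate $\C[\V]^{inv}$. In particular, $\B(\C[\V])=\C[\V]^{inv}$.
\end{lemma}

\begin{proof}
Any $f\in\C[\V]$ is a finite sum of terms $\tr\bigl(C\cdot\varphi(a_1)\otimes\dots\otimes\varphi(a_d)\bigr)$, where $C$ is an operator on $(\C^N)^{\otimes d}$. If $f$ is invariant, averaging over the unitary group lets us assume that each $C$ commutes with $u^{\otimes d}$ for all unitary $u$, hence for all $u\in GL_N(\C)$. By Schur--Weyl duality \cite[Sec.~4.2]{GW}, such an operator is a linear combination of permutations of the tensor factors. For a permutation $C$ the term is a product of traces, one for each cycle.
\end{proof}

\subsection{Bracket}

By a \textbf{bracket} on $S$ we mean a bilinear map $S\times S\to S$ which is a derivation in each argument.

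\begin{lemma}\label{lem:bracket}
There is a unique bracket on $S$ such that, for all $a,b\in\A$ and $m\in\Mat_N(\C)$,
\begin{equation}\label{eq:bracket}
\{\tr(m\varphi(a)),\varphi(b)\}=\varphi(\db{a,b}')\,m\,\varphi(\db{a,b}'').
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness is clear. For existence, allow $m\in\Mat_N(S)$ on the right-hand side. By \eqref{eq:L1} it is a derivation in $b$, so by Lemma \ref{lem:lift} it equals $X_{a,m}\varphi(b)$ for a unique vector field $X_{a,m}$. This field is $S$-linear in $m$, so $X_{a,m}=\tr(m\,\delta(a))$ for a unique linear map $\delta:\A\to\Mat_N(\Der S)$. Axiom \eqref{eq:L2} gives
\[
X_{ab,m}=X_{b,\,m\varphi(a)}+X_{a,\,\varphi(b)m},
\qquad\text{that is,}\qquad
\delta(ab)=\varphi(a)\delta(b)+\delta(a)\varphi(b).
\]
Lemma \ref{lem:lift} with $W=\Der S$ now gives a derivation $f\mapsto L_f$ from $S$ to $\Der S$ which sends $\varphi(a)$ to $\delta(a)$. Put $\{f,g\}=L_fg$.
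\end{proof}

By uniqueness these brackets are compatible with further localization, so they define a bracket on $\C_\V$. Taking for $m$ the matrix unit $e_{ji}$, we recover the formula of \cite{VdB,Art}:
\begin{equation}\label{eq:entries}
\{a_{ij},b_{kl}\}=\db{a,b}'_{kj}\,\db{a,b}''_{il}.
\end{equation}
Taking $m=1$, we get
\begin{equation}\label{eq:trace}
\{\varphi_0(a),\varphi(b)\}=\varphi(\{a,b\}),\qquad
\{\varphi_0(a),\varphi_0(b)\}=\varphi_0(\{a,b\}).
\end{equation}

\begin{theorem}\label{thm:main}
For all $f,g\in\B$ and $h\in S$,
\begin{enumerate}
\item[(i)] $\{f,g\}=-\{g,f\}$;
\item[(ii)] $\{f,g\}\in\B$;
\item[(iii)] $\{f,\{g,h\}\}-\{g,\{f,h\}\}=\{\{f,g\},h\}$.
\end{enumerate}
Thus $\B$ is a Poisson algebra, and it acts on $S$ by derivations as a Lie algebra.
\end{theorem}

\begin{proof}
Consider the vector fields $L_f=\{f,\cdot\,\}$ and $R_f=\{\,\cdot\,,f\}$. We apply Lemma \ref{lem:swap} three times.

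(i) Take $\Phi(f,g)=\{f,g\}+\{g,f\}=(L_f+R_f)g$. It is symmetric, and it vanishes on traces by \eqref{eq:trace} and \eqref{eq:skew}.

(ii) For a vertical field $D$, take $\Phi(f,g)=D\{f,g\}=[D,L_f]g$, where we used $Dg=0$. It is skew-symmetric by (i), and it vanishes on traces by \eqref{eq:trace}.

(iii) For fixed $h$, let $\Phi(f,g)$ be the left-hand side minus the right-hand side. By the definition of $L$ and $R$ it can be read in two ways:
\begin{equation}\label{eq:twoways}
\Phi(f,g)=\bigl([L_f,R_h]-R_{\{f,h\}}\bigr)g=\bigl([L_f,L_g]-L_{\{f,g\}}\bigr)h.
\end{equation}
The first reading shows that $\Phi(f,\cdot\,)$ is a vector field. The second, together with (i), shows that $\Phi$ is skew-symmetric. For $f=\varphi_0(a)$ and $g=\varphi_0(b)$, by \eqref{eq:trace} the vector field in the second reading sends $\varphi(c)$ to
\[
\varphi\bigl(\{a,\{b,c\}\}-\{b,\{a,c\}\}-\{\{a,b\},c\}\bigr).
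\]
This is zero by \eqref{eq:Loday}. So that vector field is zero, and $\Phi$ vanishes on traces.
\end{proof}

\begin{corollary}\label{cor:main}
The ring $\C[\V]^{inv}$ is a Poisson algebra. So is the algebra of fractions $p/q\in S$ with $p,q\in\C[\V]^{inv}$ and $q$ invertible in $S$. Identity \eqref{eq:Jacobi} holds for all such fractions $f,g$ and all $h\in S$.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{thm:main} for $S=\C[\V]$, combined with Lemma \ref{lem:Procesi}. By the same lemma the fractions are basic, so the theorem applies to them. They are closed under the bracket by the first claim and the quotient rule.
\end{proof}

This completes the proof of the main result of \cite{Art} for polynomial invariants and their fractions.

\section{Examples of rational invariants}
\label{sec:rational}

An invariant rational function need not be a fraction of polynomial invariants. We first give a case in which all rational invariants are basic, and then one in which they are not.

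\subsection{Irreducible representations}

The next argument is the infinitesimal form of the classical fact that an irreducible representation is determined by its character; compare \cite{Car}.

\begin{proposition}\label{prop:irr}
If $\varphi(\A)$ spans $\Mat_N(S)$ over $S$, then every vertical field has the form $\xi_m$. Hence $\B(S)=S^{inv}$.
\end{proposition}

\begin{proof}
Let $D$ be vertical. Extend $\varphi$ and $\delta=D\varphi$ to $S$-linear maps $S\otimes\A\to\Mat_N(S)$. Then $\varphi$ is onto and $\tr\delta=0$. If $\varphi(x)=0$, then
\[
\tr\bigl(\delta(x)\varphi(y)\bigr)=\tr\delta(xy)=0\qquad\text{for all }y,
\]
so $\delta(x)=0$. Thus $\delta$ descends to an $S$-linear derivation $\bar\delta$ of $\Mat_N(S)$. Such a derivation is inner: $\bar\delta=[m,\cdot\,]$ with $m=\sum_i\bar\delta(e_{i1})e_{1i}$. Therefore $D=\xi_m$.
\end{proof}

\begin{corollary}\label{cor:irr}
Suppose that $\V$ is reduced and that irreducible representations are dense in it. Then $\C_\V^{inv}$ is a Poisson algebra, and \eqref{eq:Jacobi} holds for all $f,g\in\C_\V^{inv}$ and $h\in\C_\V$.
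\end{corollary}

\begin{proof}
Here the ring $S$ of rational functions is a product of function fields of components of $\V$. By Burnside's theorem, $\varphi(\A)$ spans the matrices at an irreducible point of each component, hence also at its generic point. Apply Proposition \ref{prop:irr} and Theorem \ref{thm:main}.
\end{proof}

The hypothesis holds for every $N$ when $\A$ is a free algebra, or the group algebra of a free group, on at least two generators. Since $\C[\V]^{inv}=\C[\V]\cap\C_\V^{inv}$, in these cases even the polynomial statement is obtained without Lemma \ref{lem:Procesi}.

\subsection{Bracket on the Kronecker algebra}

Let
\[
\A=\C\langle e,x,y\rangle/(e^2-e,\ ex-x,\ ey-y,\ xe,\ ye).
\]
This algebra has basis $1,e,x,y$, and all products of two elements of $\{x,y\}$ vanish. Let $\theta$ be the derivation with $\theta(x)=x$ and $\theta(e)=\theta(y)=0$, and put
\[
\db{a,b}=\theta(a)\otimes\theta(b).
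\]
The image $\C x$ of $\theta$ is a one-dimensional two-sided ideal. So left or right multiplication by an element of $\A$ may be moved from one factor of $x\otimes x$ to the other, which gives \eqref{eq:L1} and \eqref{eq:L2}. Since $x^2=0$, all $\{a,b\}$ vanish, so \eqref{eq:Loday} and \eqref{eq:skew} hold too.

Take $N=2$, and consider the open and closed part of $\V$ where $\varphi(e)$ has rank one. There $\varphi(x)$ and $\varphi(y)$ range freely over the line $\mathrm{Hom}(\ker\varphi(e),\mathrm{im}\,\varphi(e))$, so this part is smooth and irreducible. On it $\varphi(x)=f\,\varphi(y)$, where $f=x_{12}/y_{12}$ is an invariant rational function. By \eqref{eq:entries}, $\{x_{12},x_{12}\}=x_{12}^2$, and every bracket involving $y_{12}$ is zero. Hence
\[
\{f,f\}=f^2\neq0,\qquad \{\{f,f\},f\}=2f^3\neq0.
\]
Both skew-symmetry and \eqref{eq:Jacobi} therefore fail on $\C_\V^{inv}$, and Corollary \ref{cor:irr} cannot hold for all algebras.

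\section{Brackets on representation algebras}
\label{sec:coalgebras}

\subsection{Representation algebras}

Let $\M$ be a coalgebra with counit $\epsilon$ and iterated coproducts $\alpha\mapsto\alpha^1\otimes\dots\otimes\alpha^n$. The representation algebra $\A_\M$ of \cite{Tur} is the commutative algebra generated by symbols $a_\alpha$, bilinear in $a\in\A$ and $\alpha\in\M$, with relations $(ab)_\alpha=a_{\alpha^1}b_{\alpha^2}$. We adjoin a unit to it. The formula $\varphi(a)(\alpha)=a_\alpha$ defines the universal multiplicative linear map from $\A$ to a convolution algebra $\mathrm{Hom}(\M,K)$ with $K$ commutative.

As in \cite[Sec.~6]{Art}, suppose we are given a bilinear form $\nu$ on $\M$ and an element $\tau\in\M$ with
\begin{equation}\label{eq:cyclic}
\nu(\alpha,\beta^2)\,\beta^1\otimes\beta^3=\nu(\beta,\alpha^2)\,\alpha^3\otimes\alpha^1,
\qquad \nu(\tau,\cdot\,)=\epsilon.
\end{equation}
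The first condition is Turaev's. In \cite{Art} it is printed with $\alpha^1$ and $\alpha^3$ interchanged, and what follows is valid for either order. Let $E=\M^*$ be the dual algebra, and put $\tr x=x(\tau)$ and $m_\alpha=\nu(\alpha,\cdot\,)\in E$.

\begin{lemma}\label{lem:Frobenius}
The algebra $E$ is finite-dimensional, and the form $\tr(xy)$ on it is symmetric and nondegenerate. Moreover, $x(\beta)=\tr(x\,m_\beta)$ for $x\in E$ and $\beta\in\M$.
\end{lemma}

\begin{proof}
Applying $\epsilon\otimes\epsilon$ to \eqref{eq:cyclic} shows that $\nu$ is symmetric. Putting $\alpha=\tau$ and applying $\epsilon$ to the factor which holds $\tau^3$ gives $\beta=\nu(\beta,\tau^2)\tau^1$. So $\M$ is finite-dimensional, $\beta\mapsto m_\beta$ is bijective, and $x(\beta)=x(\tau^1)m_\beta(\tau^2)=\tr(x\,m_\beta)$. In particular, $\tr(m_\alpha m_\beta)=\nu(\alpha,\beta)$.
\end{proof}

\subsection{Modified brackets on representation algebras}

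\begin{corollary}
There is a unique bracket on $\A_\M$ with
\[
\{a_\alpha,b_\beta\}=\nu(\alpha,\beta^2)\,\db{a,b}'_{\beta^1}\,\db{a,b}''_{\beta^3}.
\]
The elements $a_\tau$ form a Lie algebra, and the subalgebra $\C[\A_\tau]$ which they generate is a Poisson algebra. Identity \eqref{eq:Jacobi} holds for $f,g\in\C[\A_\tau]$ and $h\in\A_\M$.
\end{corollary}

\begin{proof}
The proofs of Lemmas \ref{lem:lift}, \ref{lem:swap}, \ref{lem:bracket} and Theorem \ref{thm:main} use only the universal property of $\varphi$ and the fact that $\Mat_N(\C)$ is finite-dimensional with a symmetric nondegenerate form $\tr(xy)$. By Lemma \ref{lem:Frobenius} they apply with $S=\A_\M$ and with $E\otimes W$ in place of $\Mat_N(W)$. Here $a_\alpha=\tr(m_\alpha\varphi(a))$ and $a_\tau=\varphi_0(a)$. The displayed formula is \eqref{eq:bracket} for $m=m_\alpha$, evaluated at $\beta$. By \eqref{eq:trace}, the traces and the subalgebra $\C[\A_\tau]\subset\B$ are closed under the bracket.
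\end{proof}

\section{Conclusion and discussion}

The ingredients of the proof have earlier sources. Formula \eqref{eq:entries} is due to Van den Bergh, and \cite{CB} contains the case of Lemma \ref{lem:lift} in which $\delta$ comes from a derivation of $\A$. Crawley-Boevey also uses skew-symmetry to move the Leibniz rule from one argument of his bracket to the other, which is the idea behind Lemma \ref{lem:swap}. Identity \eqref{eq:twoways} is the familiar description of a Jacobiator as the Lie derivative of the bracket along $L_f$, a description that does not require skew-symmetry. A noncommutative counterpart appears in \cite[Sec.~2.1]{Fai}: the double Jacobiator is a derivation in its last two arguments, though not in the first.

What we add is the observation that these facts suffice once one works with basic functions. Theorem \ref{thm:main} is then formal, and invariant theory enters only when one asks which functions are basic. Lemma \ref{lem:Procesi} and Proposition \ref{prop:irr} give two answers to that question, and the Kronecker algebra shows that invariance alone is not enough.

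\end{document}
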